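\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oo}{\mathcal O}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\F}{\mathbb F}
\newcommand{\hL}{\widehat L}
\newcommand{\PGamO}{\mathrm{P}\Gamma\mathrm{O}}
\newcommand{\step}[2]{\medskip\noindent$(#1)$ {\em #2}\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bs}{BS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{BSThm}{Baer--Suzuki Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The sharp Baer--Suzuki theorem for the $\pi$-radical}
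\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a nonempty proper set of primes and $r$ the least prime outside~$\pi$. Using the classification of finite simple groups, we find the least $m$ such that, in every finite group, an element lies in the $\pi$-radical whenever any $m$ of its conjugates generate a $\pi$-group. It is $r-1$ if $r\geq5$. It is $3$ if $r=3$ and $9^k-1$ is a $\pi$-number for some $k\geq 2$, and it is $2$ in all other cases. In particular, we complete the proof of the sharp Baer--Suzuki theorem conjectured by Yang, Revin and Vdovin.
\end{abstract}

\maketitle

\section*{Introduction}

The letter $\pi$ always stands for a set of primes. An integer is a {\em $\pi$-number} if its prime divisors lie in $\pi$, and a {\em $\pi$-group} is a finite group whose order is a $\pi$-number. We write $\Oo_\pi(G)$ for the {\em $\pi$-radical} of a finite group $G$, its largest normal $\pi$-subgroup.

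When $\pi$ consists of one prime, pairs of conjugates detect the radical \cite{Baer,Suz,AL}.

\begin{BSThm}
An element $x$ of a finite group $G$ belongs to $\Oo_p(G)$ exactly when any two conjugates of $x$ generate a $p$-group.
\end{BSThm}

The solvable radical is detected in the same way by four conjugates \cite{FGG,GGKP2}. Following \cite{GGKP,YRV}, let $\bs(\pi)$ be the least $m$ such that
\begin{equation}\label{eq}
\Oo_\pi(G)=\{x\in G\mid \la x_1,\dots,x_m\ra\text{ is a $\pi$-group for all }x_1,\dots,x_m\in x^G\}
\end{equation}
for every finite group $G$. Suppose that $\pi$ is nonempty and does not contain all primes, let $r$ be the least prime outside $\pi$, and put
$$
m(r)=\begin{cases} r,&\text{if } r\in\{2,3\},\\ r-1,&\text{if } r\geq5.\end{cases}
$$
If $r=2$, then $\bs(\pi)=2$ by work of Tyutyanov \cite{Tyut} and Revin \cite{Rev}. In general, Yang, Revin and Vdovin \cite{YRV} proved that
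$$
r-1\leq\bs(\pi)\leq\max\{11,2(r-2)\},
$$
and conjectured that \eqref{eq} holds with $m=m(r)$.

This conjecture has since been verified for groups whose nonabelian composition factors are alternating \cite{YRV}, sporadic \cite{YWR}, linear or unitary \cite{YWRV}, of type ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ \cite{WGR} or ${}^2F_4$ \cite{RZ}, or symplectic \cite{RevSp}. Unipotent elements of groups of Lie type were treated in \cite{LWR}. To our knowledge, the orthogonal groups and the groups $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ have remained open. We settle all of them, and so obtain

\begin{theorem}\label{t1}
Let $\pi$ be a proper subset of the set of all primes and let $r$ be the least prime outside $\pi$. An element $x$ of a finite group $G$ lies in $\Oo_\pi(G)$ if and only if any $m(r)$ conjugates of $x$ generate a $\pi$-group.
\end{theorem}

For $r=3$ this leaves two possible values of $\bs(\pi)$. We decide between them, so that $\bs(\pi)$ is known for every $\pi$.

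\begin{theorem}\label{t2}
Let $\pi$ be a nonempty proper subset of the set of all primes and let $r$ be the least prime outside $\pi$. Then
$$
\bs(\pi)=\begin{cases}
r-1,&\text{if } r\geq5,\\
3,&\text{if $r=3$ and $9^k-1$ is a $\pi$-number for some $k\geq2$},\\
2,&\text{otherwise.}
\end{cases}
$$
\end{theorem}

For example, if $3\notin\pi$ and $\pi$ contains one of the sets $\{2,5\}$, $\{2,7,13\}$, $\{2,11,61\}$, then $\bs(\pi)=3$. On the other hand, $\bs(\{2,p\})=2$ for every prime $p\geq7$. Indeed, $5$ divides $9^k-1$ if $k$ is even, while for odd $k\geq3$ the numbers $(3^k-1)/2$ and $(3^k+1)/4$ are odd, coprime and greater than~$1$. Thus the equality $\bs(\pi)=m(r)$ for $|\pi|\geq2$, which is the original form of \cite[Conjecture~1]{YRV}, is true for $r\neq3$ but can fail for $r=3$.

Theorem~\ref{t2} follows from Theorem~\ref{t1} and the next two propositions.

\begin{Prop}\label{p1}
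Let $\pi$ and $r$ be as in Theorem~{\rm\ref{t2}}. Then $\bs(\pi)\geq\max\{2,r-1\}$. If $r=3$ and $9^k-1$ is a $\pi$-number for some $k\geq2$, then $\bs(\pi)\geq3$.
\end{Prop}

\begin{Prop}\label{p2}
Suppose that $2\in\pi$, $3\notin\pi$, and none of the numbers $9^k-1$, $k\geq2$, is a $\pi$-number. Then \eqref{eq} holds with $m=2$ for every finite group $G$.
\end{Prop}

The bound $r-1$ in Proposition~\ref{p1} is taken from \cite{YRV}. The examples behind its last assertion were known for $k=2,3$, see \cite[Proposition~2]{YRV} and \cite{RZ26}.

\begin{definition}[\cite{GS,YRV}]
Let $L$ be a nonabelian simple group, identified with its group of inner automorphisms, and let $1\neq x\in\Aut(L)$. Then $\alpha(x,L)$ is the least number of $L$-conjugates of $x$ generating $\la L,x\ra$. For a prime divisor $r$ of $|L|$, $\beta_r(x,L)$ is the least number of $L$-conjugates of $x$ generating a subgroup of order divisible by~$r$.
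\end{definition}

Theorem~\ref{t1} also yields \cite[Conjecture~2]{YRV}.

\begin{theorem}\label{t3}
Let $L$ be a nonabelian finite simple group, $r$ a prime divisor of $|L|$, and $1\neq x\in\Aut(L)$. Then $\beta_r(x,L)\leq m(r)$.
\end{theorem}

The proofs depend on the classification of finite simple groups. As in \cite{YRV}, we use Revin's reduction to almost simple groups and the bounds of Guralnick and Saxl on $\alpha(x,L)$. For Theorem~\ref{t1} we also use the cases already known. Regular semisimple elements are handled by a theorem of Gow. Any other semisimple element of an exceptional group is shown to act nontrivially on a large subsystem subgroup, defined by a parity condition on the roots. In orthogonal groups we use invariant subspaces and, in dimension $8$, triality.

\section{Preliminaries}

\subsection{Reduction to almost simple groups and general lemmas}

Let $\BS_\pi^m$ be the class of finite groups satisfying \eqref{eq}.

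\begin{lemma}[{\cite{Rev}, see also \cite[Lemma~1.1]{YRV}}]\label{red}
Let $m\geq2$ and let $G$ be a group of least order outside $\BS_\pi^m$. Then $G=\la L,x\ra\leq\Aut(L)$, where $L$ is a nonabelian simple group which is not a $\pi$-group, $x$ has prime order, and any $m$ conjugates of $x$ generate a $\pi$-group.
\end{lemma}

In this situation $|x|\in\pi$. Replacing $x$ by an $\Aut(L)$-conjugate, and $G$ accordingly, gives another counterexample of least order. We do this freely.

\begin{lemma}\label{min}
In the notation of Lemma~{\rm\ref{red}}, the following statements hold.
\begin{itemize}
\item[$(1)$] $\alpha(x,L)>m$, and $\beta_r(x,L)>m$ for each prime $r\notin\pi$ dividing $|L|$.
\item[$(2)$] If $H<G$, then $x^G\cap H\subseteq\Oo_\pi(H)$.
\item[$(3)$] Let $K<L$ be $x$-invariant. If $K$ is a $p$-group with $p\notin\pi$, or a central product of quasisimple groups none of which is a $\pi$-group, then $x$ centralizes~$K$.
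\end{itemize}
\end{lemma}

\begin{proof}
Statement (1) is clear, and (2) holds because $H\in\BS_\pi^m$. In (3) let $K\neq1$. Then $K$ is not normal in $G$, so $H=K\la x\ra$ is a proper subgroup. By (2), $[K,x]\leq K\cap\Oo_\pi(H)=\Oo_\pi(K)$. In the first case this group is trivial. In the second case it is central in the perfect group $K$, and the three subgroups lemma gives $[K,x]=1$.
\end{proof}

The next observation is immediate from the definition; it is also used in \cite{YWRV}.

\begin{lemma}\label{double}
Let $L$ be a nonabelian simple group and $r$ a prime divisor of $|L|$. If $y\neq1$ lies in a subgroup generated by two $L$-conjugates of $x\in\Aut(L)$, then $\beta_r(x,L)\leq2\beta_r(y,L)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~A]{Guest}}]\label{guest}
Let $x$ be an element of prime order at least $5$ in a finite group $G$. If $\la x,x^g\ra$ is solvable for all $g\in G$, then $x$ lies in the solvable radical of $G$.
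\end{lemma}

\subsection{Information on almost simple groups}

Simple groups are named as in \cite{Atlas}. The superscript $+$ or $-$ in $L_n^\pm(q)$, $\SL_n^\pm(q)$, $E_6^\pm(q)$ indicates the untwisted or twisted group. For a group $L$ of Lie type, $p$ is the characteristic and $\hL$ is the group of inner-diagonal automorphisms. Field, graph and graph-field automorphisms are understood as in \cite[Definition~2.5.13]{GLS}; those lying in the standard complement $\Phi_L\Gamma_L$ to $\hL$ are called {\em canonical}. An element of $L$ is {\em regular semisimple} if its centralizer in $L$ has order prime to $p$.

\begin{lemma}\label{known}
Let $r$ be the least prime outside $\pi$.
\begin{itemize}
\item[$(1)$] {\rm\cite{Tyut,Rev}} If $r=2$, then every finite group lies in $\BS_\pi^2$.
\item[$(2)$] {\rm\cite{YRV,YWR,YWRV,WGR,RZ,RevSp}} A finite group lies in $\BS_\pi^{m(r)}$ if each of its nonabelian composition factors is sporadic, alternating, linear, unitary, symplectic, or one of ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)'$, $G_2(q)$, ${}^3D_4(q)$.
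\item[$(3)$] {\rm\cite{LWR}} If $r$ is odd and divides the order of a simple group $L$ of Lie type, and $x\in L$ is unipotent of prime order, then $\beta_r(x,L)\leq m(r)$.
\end{itemize}
\end{lemma}

Orthogonal transvections in characteristic $2$ are counted as reflections below.

\begin{lemma}[{\cite[\S\S3--5]{GS}, see also \cite[Table~2]{YRV}}]\label{GS}
Let $L$ be simple and let $x\in\Aut(L)$ have prime order.
\begin{itemize}
\item[$(1)$] If $L=L_2(q)$ and $|x|\geq5$, then $\alpha(x,L)=2$. If $L=L_3^\pm(q)$, $q\geq4$, and $x\in L$, then $\alpha(x,L)\leq3$.
\item[$(2)$] Let $L$ be orthogonal of dimension $N\geq7$, with $q$ odd if $N$ is odd. Then $\alpha(x,L)\leq N$. If $N\neq8$ and $x$ is not a reflection, then $\alpha(x,L)\leq[N/2]+3$.
\item[$(3)$] If $L$ is $F_4(q)$, $E_6^\pm(q)$ or $E_7(q)$, then $\alpha(x,L)\leq10$. If $L=E_8(q)$, then $\alpha(x,L)\leq11$.
\end{itemize}
\end{lemma}

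\begin{lemma}\label{aut}
Let $L\neq{}^3D_4(q)$ be a simple group of Lie type.
\begin{itemize}
\item[$(1)$] An automorphism of prime order lying in the $\hL$-coset of a canonical field or graph-field automorphism is $\hL$-conjugate to that automorphism.
\item[$(2)$] If $L=L_3^\pm(q)$, then all involutions of $\hL$ are conjugate, and so are all graph involutions.
\item[$(3)$] Let $(L,s)$ be $(O_8^+(q),3)$ or $(E_6^\pm(q),2)$. Let $\gamma$ be a canonical graph automorphism of order $s$, and let $t$ be an element of order $s$ in the subgroup $\SL_2(q)$ corresponding to the highest root. Then every graph automorphism of order $s$ is $\Aut(L)$-conjugate to $\gamma$ or $\gamma t$.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Tables~4.5.1 and~4.7.3A, Propositions~4.9.1 and~4.9.2]{GLS} and, for $p=2$, \cite[\S19]{AS}. If $s\neq p$ in (3), these sources give two classes, and we only need to see that $\gamma$ and $\gamma t$ are not conjugate. Counting orbits on the roots shows that their centralizers in the algebraic group have dimensions $14$ and $8$ in type $D_4$, and $52$ and $36$ in type $E_6$.
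\end{proof}

\begin{lemma}\label{par}
Let $L$ be a simple group of Lie type and let $x\in\Aut(L)$ have prime order.
\begin{itemize}
\item[$(1)$] If $|x|\neq p$ and $p$ divides $|C_L(x)|$, then $x$ normalizes a proper parabolic subgroup $P$ of $L$ and does not centralize $\Oo_p(P)$.
\item[$(2)$] If $p$ does not divide $|C_L(x)|$, then $x\in\hL$. In this case $|x|\geq3$ unless $L$ has type $A_1$, and $|x|\geq5$ if the untwisted root system contains a subsystem~$A_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (1) follows from the Borel--Tits theorem, since the centralizer of $\Oo_p(P)$ in $\Aut(L)$ is a $p$-group \cite[Theorem~3.1.3, Corollary~3.1.4]{GLS}.

In (2), we have $|x|\neq p$. Field, graph-field and graph automorphisms centralize nontrivial unipotent elements \cite[Chapter~4]{GLS}, so $x\in\hL$. Thus $x$ lies in a maximal torus of the adjoint algebraic group. Its connected centralizer is a torus, so no root takes the value $1$ at $x$. If $|x|=2$, this excludes a triple of roots $\alpha,\beta,\alpha+\beta$. If $|x|\leq3$, the pigeonhole principle excludes a subsystem $\{e_i-e_j\mid 1\leq i\neq j\leq4\}$.
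\end{proof}

\begin{lemma}\label{gow}
Let $x$ be a regular semisimple element of a simple group $L$ of Lie type.
\begin{itemize}
\item[$(1)$] {\rm\cite[Theorem~2]{Gow}} Every nonidentity semisimple element of $L$ is a product of two conjugates of $x$.
\item[$(2)$] $\beta_r(x,L)\leq2$ for every prime divisor $r\neq p$ of $|L|$, and $\beta_p(x,L)\leq3$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the bound on $\beta_p$ needs proof. Let $\Sigma$ be the set of elements of $L$ of order divisible by $p$. It is a nonempty proper normal subset. If $x\Sigma\subseteq\Sigma$, then the same holds for all conjugates of $x$, whence $L\Sigma=\Sigma$, which is absurd. So $xu$ is semisimple for some $u\in\Sigma$, and $xu\neq1$ because $x\notin\Sigma$. By (1), $xu=x_1x_2$ with $x_1,x_2\in x^L$. Hence $u\in\la x,x_1,x_2\ra$.
\end{proof}

\subsection{Orthogonal groups}\label{orth}

Let $V$ be a space of dimension $N\geq7$ over $\F_q$ with a quadratic form $Q$ whose bilinear form $(u,v)=Q(u+v)-Q(u)-Q(v)$ is nondegenerate. Write $\mathrm O(V)$ for the isometry group, $\Omega=\Omega(V)$ for its derived subgroup, and $L=\Omega/Z(\Omega)$. For a nonsingular vector $a$, the reflection $\rho_a$ is the map $v\mapsto v-(v,a)Q(a)^{-1}a$.

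We use the following standard facts \cite[Chapter~2 and \S4.1]{KL}. The projective group $\PGamO(V)$ of semilinear similarities is $\Aut(L)$, except that it has index $3$ when $L=O_8^+(q)$. The group $\Omega$ is transitive on the vectors with a given nonzero value of $Q$. The stabilizer $\Omega_v$ of a nonsingular vector $v$ is $\Omega(v^\perp)$ for odd $q$, and is isomorphic to $\Sp_{N-2}(q)$ for even $q$. If $W$ is nondegenerate and $\dim W\geq5$, then $\Omega(W)$ is quasisimple and absolutely irreducible on $W$. By Fermat's theorem, an odd prime $r$ divides $|\Omega(W)|$ if $\dim W\geq r$, and divides $|\Sp_k(q)|$ if $k\geq r-1$.

\begin{lemma}\label{refl}
Let $r\neq p$ be an odd prime with $r\leq N$.
\begin{itemize}
\item[$(1)$] If $x$ is a reflection, then $\beta_r(x,L)\leq r-1$.
\item[$(2)$] Let $r\geq5$ and let $y\in\Omega$ have order $3$. If $[V,y]$ has dimension $2$ and is not totally singular, then $\beta_r(y,L)\leq(r-1)/2$.
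\end{itemize}
\end{lemma}

\begin{proof}
For $c\in\F_q^*$ consider the quadratic space with basis $a_1,\dots,a_{r-1}$, where $Q(a_i)=c$, $(a_i,a_{i+1})=-c$, and all other pairs of distinct basis vectors are orthogonal. Its Gram determinant is $rc^{r-1}\neq0$. Its dimension is less than $N$, and is at most $N-2$ if $q$ is even. It therefore embeds isometrically in $V$. The reflections $\rho_{a_i}$ satisfy the Coxeter relations of $S_r$ and generate a nonabelian group. So they generate a copy of $S_r$, in which they are the transpositions $(i,i+1)$.

If $x=\rho_a$, take $c=Q(a)$. All $\rho_{a_i}$ are then $\Omega$-conjugate to $x$, which gives (1).

In (2), choose $a=v-vy$ with $c=Q(a)\neq0$. Then $(v,a)=c$, so $v\rho_a=vy$. The isometry $y\rho_a\neq1$ fixes the hyperplane $C_V(y)+\la v\ra$ pointwise and hence is a reflection. Thus $\rho_a$ inverts $y$, and $y^2=\rho_a\rho_b$, where $b=ay$. In particular, $a$ and $b$ are linearly independent. Since $1+y+y^2$ vanishes on $[V,y]$, we have $Q(a+b)=Q(-ay^2)=c$, that is, $(a,b)=-c$. By Witt's lemma we may take $a_1=a$ and $a_2=b$. Now $y$ is a $3$-cycle in $A_r\leq\Omega$. The $(r-1)/2$ cycles $(1,2,3),(3,4,5),\dots,(r-2,r-1,r)$ are conjugate to $y$ in $A_r$ and generate a transitive subgroup.
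\end{proof}

\section{Proof of Proposition~\ref{p1}}

Take $p\in\pi$ and $n=\max\{5,p,r\}$. A $p$-cycle in $S_n$ generates a $\pi$-group, while $\Oo_\pi(S_n)=1$. Hence $\bs(\pi)\geq2$. If $r\geq5$, then any $r-2$ transpositions generate an intransitive subgroup of $S_r$. All primes dividing its order are less than $r$, so $\bs(\pi)\geq r-1$.

Now let $r=3$ and $q=3^k$, where $k\geq2$ and $q^2-1$ is a $\pi$-number. Let $G=\PGL_2(q)$ and let $x$ be the involution in a cyclic subgroup of order $q+1$. It fixes no point of the projective line. A subgroup of order $3$ fixes exactly one point, so $x$ normalizes no such subgroup. Therefore the order of $xx^g$ is never $3$, and so it divides $q-1$ or $q+1$. Every dihedral group $\la x,x^g\ra$ is thus a $\pi$-group, while $\Oo_\pi(G)=1$. \qed

\section{Proof of Theorem~\ref{t1}}

By Lemma~\ref{known}(1) we may assume that $r$ is odd. Put $m=m(r)$, so that $m\geq\max\{3,r-1\}$. Suppose that the theorem is false, and take $G$, $L$ and $x$ as in Lemma~\ref{red}. By Lemma~\ref{known}(2), $L$ is one of $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$, or an orthogonal group of dimension $N\geq7$ as in Section~\ref{orth}. We reach a contradiction in several steps.

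\step{i}{If $L$ is exceptional, then $r\leq7$, or $L=E_8(q)$ and $r=11$. If $L$ is orthogonal, then $r\leq N$. In all cases $r$ divides $|L|$, $\beta_r(x,L)>m$, and $x$ is not a unipotent element of $L$.}

Lemma~\ref{min}(1) gives $\alpha(x,L)\geq r$, so the bounds on $r$ follow from Lemma~\ref{GS}. By Fermat's theorem, $r$ divides $|L|$. The remaining assertions follow from Lemmas~\ref{min}(1) and~\ref{known}(3).

\step{ii}{The prime $p$ divides $|C_L(x)|$, and $r\neq p$.}

Suppose that $p$ does not divide $|C_L(x)|$. The root system of $L$ contains $A_3$, so $x\in\hL$ and $|x|\geq5$ by Lemma~\ref{par}(2). Since $|\hL:L|\leq4$, we get $x\in L$. Then $\beta_r(x,L)\leq3$ by Lemma~\ref{gow}, contrary to $(i)$. Next, if $|x|=p$, then $p\in\pi$. If $|x|\neq p$, then $p\in\pi$ by Lemmas~\ref{par}(1) and~\ref{min}(3).

\subsection{Exceptional groups}

Here $L$ is exceptional. A quasisimple group over $\F_q$ of one of the types
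\begin{equation}\label{list}
C_3,\ B_4,\ A_5,\ A_7,\ D_5,\ D_6,\ D_8,\ E_6,\ E_7,
\end{equation}
twisted or not, has order divisible by every prime divisor of $(q^4-1)(q^6-1)$. For the types $D_8$ and $E_7$ the same is true of $q^{10}-1$. By $(i)$, $(ii)$ and Lemma~\ref{min}(3), $x$ centralizes every proper $x$-invariant subgroup of $L$ of a type in \eqref{list}, provided that for $L=E_8(q)$ this type is $D_8$ or $E_7$.

\step{iii}{$x\in\hL$.}

Suppose not. Let $K$ be the subgroup generated by the root subgroups of the standard Levi subgroup of type $C_3$, $A_5^\pm$, $E_6$ or $E_7$, according as $L$ is $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$. Each nontrivial canonical field automorphism normalizes $K$ and does not centralize it. For $L=E_6^\pm(q)$ the same holds for the canonical graph and graph-field automorphisms. It also holds for the automorphism $\gamma t$ of Lemma~\ref{aut}(3), because $t$ centralizes $K$.

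By Lemma~\ref{aut}, it remains to consider the canonical graph-field involution $x$ of $L=F_4(2^{2k+1})$. It normalizes the subgroup $\Sp_4(2)\cong S_6$ generated by the root elements over $\F_2$ of the standard subsystem $B_2$, and interchanges its long and short root elements. Hence $x$ acts on $A_6\cong L_2(9)$ as an involution of $\PGL_2(9)\setminus L_2(9)$. Lemma~\ref{min}(3) excludes $r=3,5$, so $r=7$.

Such an involution inverts an element $y\in A_6$ of order $5$, and $y\in\la x,x^y\ra$. The standard subsystem $C_3$ gives a subgroup $\Sp_6(2)$ of $L$ containing $y$. This subgroup contains $A_7$ and has Sylow $5$-subgroups of order $5$, so $y$ is conjugate to a $5$-cycle of $A_7$. Two suitable $5$-cycles generate a transitive subgroup of $A_7$. Thus $\beta_7(y,L)\leq2$, and $\beta_7(x,L)\leq4$ by Lemma~\ref{double}. This contradicts $(i)$.

\step{iv}{$L$ is not exceptional.}

Write $\hL=\mathbf G^F$, where $\mathbf G$ is an adjoint simple algebraic group and $F$ is the standard Frobenius map. Let $\mathbf T$ be the standard maximal torus, $\Phi$ the root system, $\Delta$ its base, and $\mathbf U_\alpha$ the root subgroups. For an $F$-stable subset $I\subseteq\Delta$, let $\mathbf M_I$ be the standard Levi subgroup.

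By $(i)$ and $(iii)$, $x$ is semisimple. By $(ii)$ and Lemma~\ref{par}(1), it lies in a proper parabolic subgroup of $\hL$. By the Schur--Zassenhaus theorem we may assume that $x\in\mathbf M_I^F$ with $I\neq\Delta$. As in \cite[Lemma~2.2]{GS}, we arrange that $x$ centralizes no simple component of $\mathbf M_I$. For this it suffices to choose $I$ minimal: if $x$ centralized a component, it would centralize its whole $F$-orbit, and that orbit could be deleted from~$I$.

If $|I|\geq2$, put $J=I$. If $|I|\leq1$, choose $\alpha\in\Delta$ as follows: it is the element of $I$ if $|I|=1$, and any simple root with $\alpha(x)\neq1$ if $I=\varnothing$. Then $x$ does not centralize $\la\mathbf U_\alpha,\mathbf U_{-\alpha}\ra$. Take a node $\beta$ adjacent to $\alpha$, and let $J$ be the union of the $F$-orbits of $\alpha$ and $\beta$. In both cases $J$ is $F$-stable and $I\subseteq J\neq\Delta$. Put
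$$
\Psi=\Bigl\{\sum_{\delta\in\Delta}n_\delta\delta\in\Phi\ \Bigm|\ \sum_{\delta\notin J}n_\delta\text{ is even}\Bigr\}.
$$
This is a proper closed $F$-stable subsystem containing $J$. It is the root system of the centralizer of an involution in the complex adjoint group of type $\Phi$. Hence its type is given by the following list \cite[Table~4.3.1]{GLS}:
$$
\begin{array}{c|c|c|c|c}
\Phi&F_4&E_6&E_7&E_8\\ \hline
\Psi&B_4,\ C_3A_1&D_5,\ A_5A_1&A_7,\ E_6,\ D_6A_1&D_8,\ E_7A_1
\end{array}
$$
Let $\Psi_1$ be the component of largest rank, and let $\mathbf K=\la\mathbf U_\delta\mid\delta\in\Psi_1\ra$. Then $\mathbf K$ is $F$-stable and is normalized by $\mathbf M_J$, and hence by $x$.

The complement of $\Psi_1$ in $\Psi$ is empty or of type $A_1$. So if $|I|\geq2$, then $\mathbf K$ contains a simple component of $\mathbf M_I$. If $|I|\leq1$, then the adjacent roots $\alpha,\beta$ both lie in $\Psi_1$. In either case $x$ induces a nontrivial inner automorphism of $\mathbf K$, commuting with $F$. It therefore induces a nontrivial inner-diagonal automorphism of the quasisimple group $K=O^{p'}(\mathbf K^F)<L$. But $K$ has one of the types \eqref{list}, namely $D_8$ or $E_7$ when $L=E_8(q)$. This is a contradiction.

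\subsection{Orthogonal groups}

From now on $L$ is orthogonal, and we use the notation of Section~\ref{orth}.

\step{v}{No $\Aut(L)$-conjugate of $x$ is a reflection, and $N\geq2r-6$. In particular, $N-1\geq r$.}

The first assertion follows from $(i)$, $(ii)$ and Lemma~\ref{refl}(1). If $N\neq8$, then Lemma~\ref{GS}(2) gives $[N/2]+3\geq r$. If $N=8$, then $r\leq7$ by $(i)$. Thus $N\geq2r-6$. Finally, $N-1\geq6>r$ for $r\leq5$, and $N-1\geq2r-7\geq r$ for $r\geq7$.

\step{vi}{We may assume that $x\in\PGamO(V)$.}

If no $\Aut(L)$-conjugate of $x$ lies in $\PGamO(V)$, then $L=O_8^+(q)$ and $x$ is a graph or graph-field automorphism of order $3$. Hence $3\in\pi$ and $r\in\{5,7\}$. Number the simple roots so that $\alpha_1,\alpha_3,\alpha_4$ are the end nodes, with $\alpha_1=e_1-e_2$ and $\alpha_{3},\alpha_4=e_3\mp e_4$. Let $X_i\cong\SL_2(p)$ be generated by the root elements over $\F_p$ belonging to $\pm\alpha_i$. The element $t$ of Lemma~\ref{aut}(3) centralizes $X_1$, $X_3$, $X_4$. So by Lemma~\ref{aut} we may assume that $x$ permutes these three subgroups cyclically, with $X_3^x=X_4$.

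Take $h\in X_3$ of order $3$ and put $y=h^{-1}h^x\in\la x,x^h\ra$. The preimages of $X_3$ and $X_4$ generated by root elements of $\Omega$ commute. They act on a nondegenerate $4$-subspace as on the tensor product of their natural modules, and act trivially on its orthogonal complement. Lift $y$ to an element of order $3$ in $\Omega$. On the $4$-subspace it has eigenvalues $\omega,\omega^{-1},1,1$ with $|\omega|=3$ if $p\neq3$, and Jordan blocks of sizes $3$ and $1$ if $p=3$. Thus $\dim[V,y]=2$ and $(y-1)^2\neq0$. Since $[V,y]^\perp=C_V(y)$, the space $[V,y]$ is not totally singular. Lemmas~\ref{refl}(2) and~\ref{double} give $\beta_r(x,L)\leq r-1$, contrary to $(i)$.

\medskip
Let $g$ be a semilinear similarity of $V$ inducing $x$, and put $s=|x|$.

\step{vii}{No $\Aut(L)$-conjugate of $x$ lying in $\PGamO(V)$ stabilizes a nonsingular $1$-subspace.}

It is enough to consider $x$ itself. If $g$ stabilizes $\la v\ra$ and $Q(v)\neq0$, then $g$ normalizes $\Omega_v$. This group is quasisimple, and its order is divisible by $r$ because $N-1\geq r$. By Lemma~\ref{min}(3), $g$ centralizes $\Omega_v$ modulo scalars. As $\Omega_v$ is perfect, $g$ centralizes it.

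In particular, $g$ commutes with a long root subgroup $\{1+cE\mid c\in\F_q\}$, so $g$ is linear. By Schur's lemma we may rescale $g$ so that it acts trivially on the absolutely irreducible $\Omega_v$-module $v^\perp/(v^\perp\cap\la v\ra)$. Then $g$ is an isometry. For even $q$ we have $Q(u+cv)=Q(u)+c^2Q(v)$ whenever $u\in v^\perp$. So for all $q$ the isometry $g$ fixes $v^\perp$ pointwise. Thus $g=\rho_v$, contrary to $(v)$.

\step{viii}{The map $g$ is linear, and $s\neq p$.}

If $g$ is not linear, its associated field automorphism has order $s$, and $g^s$ is a scalar in the fixed field. Since the norm is surjective, we may rescale $g$ so that $g^s=1$. By Galois descent the vectors fixed by $g$ span $V$. They form an additive group, so one of them is nonsingular. This contradicts $(vii)$.

Suppose that $s=p$. For odd $p$ we get $x\in L$, contrary to $(i)$. For $p=2$ we may take $g$ to be an involution of $\mathrm O(V)$, and $g\notin\Omega$ by $(i)$. Then $g-1$ has odd rank, so the bilinear form $(u,v-vg)$ is not alternating. Hence $Q(v-vg)=(v,v-vg)\neq0$ for some $v$. The vector $v-vg$ is fixed by $g$, again contrary to $(vii)$.

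\step{ix}{If $W<V$ is a nondegenerate $g$-invariant subspace and $\dim W\geq5$, then $r$ does not divide $|\Omega(W)|$. In particular, $\dim W\leq r-1$.}

By $(vii)$, $g$ is not scalar on $W$. So $x$ normalizes but does not centralize the image of $\Omega(W)$ in $L$, and Lemma~\ref{min}(3) applies.

\step{x}{If $L=O_8^+(q)$, then $V\otimes\overline{\F}_q$ is not a sum of two totally singular eigenspaces of~$g$.}

Suppose that it is. Then $x\in\hL$. In the adjoint algebraic group, $x$ is conjugate to an element of the standard torus at which $\alpha_1$, $\alpha_2$ and one of $\alpha_3,\alpha_4$ take the value~$1$. Apply the graph automorphism interchanging $\alpha_1$ with the remaining end node. We obtain an $\Aut(L)$-conjugate $x'\in\hL$ of $x$ which is conjugate in the algebraic group to the image of $\diag(c,1,1,1,1,1,1,c^{-1})$ for some $c\neq1$. A similarity of $V$ inducing $x'$ has a unique eigenspace of dimension $6$ over $\overline{\F}_q$. By uniqueness, this eigenspace is defined over $\F_q$. It is too large to be totally singular, which contradicts $(vii)$.

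\step{xi}{The prime $s$ is odd.}

Suppose that $s=2$. Then $q$ is odd. Write $g^2=\lambda$ and $Q(vg)=\mu Q(v)$, where $\lambda,\mu\in\F_q^*$. Then $\mu=\pm\lambda$ and
\begin{equation}\label{adj}
(ug,v)=\mu\lambda^{-1}(u,vg).
\end{equation}
Let $v$ be nonsingular. By $(vii)$, $U=\la v,vg\ra$ is a $g$-invariant plane. If it were degenerate, an invariant complement to its radical would be a nonsingular invariant $1$-subspace. So $U$ is nondegenerate, and $(ix)$ applied to $U^\perp$ gives $N-2\leq r-1$. Together with $N\geq\max\{7,2r-6\}$, this forces $N=8$ and $r=7$.

Let $\mu=\lambda$. If $\lambda$ were a square, a multiple of $g$ would be an involution of $\mathrm O(V)$, which has nonsingular eigenvectors. So $\lambda=\theta^2$ with $\theta\in\F_{q^2}\setminus\F_q$. Regard $V$ as a $4$-dimensional space over $\F_{q^2}$, with $\theta$ acting as $g$. By \eqref{adj},
$$
H(u,v)=(u,vg)+\theta(u,v)
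$$
is a nondegenerate symmetric $\F_{q^2}$-bilinear form. Hence $H(v,v)$ takes every value in $\F_{q^2}^*$. Its norm $(v,vg)^2-\lambda(v,v)^2$ is minus the Gram determinant of $v,vg$. Consequently there are nondegenerate $g$-invariant planes of both types, and so nondegenerate $g$-invariant $6$-subspaces of both types. But $7$ divides $q^3-1$ or $q^3+1$, and so divides $|\Omega_6^+(q)|$ or $|\Omega_6^-(q)|$. This contradicts $(ix)$.

Let $\mu=-\lambda$. By \eqref{adj}, $(v,vg)=0$ for all $v$. Thus the Gram determinant of each plane $U$ as above is $\mu$ modulo squares. The space $V$ is an orthogonal sum of four such planes, so $L=O_8^+(q)$. Over $\overline{\F}_q$ the map $g$ is diagonalizable with eigenvalues $\pm\sqrt\lambda$. An eigenvector $w$ satisfies $\lambda Q(w)=\mu Q(w)$ and is therefore singular. This contradicts $(x)$.

\medskip
Now $x\in L$, and we take $g\in\Omega$ of order $s$. The space $C_V(g)$ is nondegenerate, so it is zero by $(vii)$. We use the standard description of such elements \cite[\S3.5]{BG}. There is a $g$-invariant decomposition
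$$
V=V_1\perp\dots\perp V_k
$$
into nondegenerate subspaces of the same even dimension $d$ and of the same type. On each $V_i$ the eigenvalues of $g$ are distinct and form one orbit under the maps $\zeta\mapsto\zeta^q$ and $\zeta\mapsto\zeta^{-1}$. The eigenvalues of $g$ determine its class in $\mathrm O(V)$. By $(ii)$, $x$ is not regular, so $k\geq2$ and we may assume that $g$ has the same eigenvalues on $V_1$ and $V_2$. Note that $N=kd\geq8$.

\step{xii}{$k\geq3$.}

Suppose that $k=2$. Then $d\geq4$ and $V$ has plus type. Let $g_1\in\SL_d(q)$ be the matrix of $g$ on $V_1$. Comparing eigenvalues, we see that $g=\diag(g_1,(g_1^{-1})^\top)$ in a suitable hyperbolic basis. So $g$ is a noncentral element of the subgroup $K\cong\SL_d(q)$ of $\Omega$ acting on two complementary totally singular subspaces. By Lemma~\ref{min}(3), $r$ does not divide $|K|$. In particular, $r\geq5$.

Since $d-1\geq3$ is odd, Zsigmondy's theorem provides a prime $\ell$ such that $q$ has order $d-1$ modulo $\ell$. Let $y\in K$ have order $\ell$. The image of $g_1$ in $L_d(q)$ is regular semisimple. By Lemma~\ref{gow}(1), $yz$ is a product of two $K$-conjugates of $g$ for some $z\in Z(K)$. As $\ell$ does not divide $q-1$, the element $y$ is a power of $yz$.

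Because $d-1$ is odd, $-1$ is not a power of $q$ modulo $\ell$. Hence $y$ has on $V$ the eigenvalue $1$ with multiplicity $2$, and $2d-2$ further distinct eigenvalues. So no root of $D_d$ takes the value $1$ at $y$, and the image of $y$ in $L$ is regular semisimple. Lemmas~\ref{gow}(2) and~\ref{double} give $\beta_r(x,L)\leq4\leq m$, contrary to $(i)$.

\step{xiii}{The final contradiction.}

We have $N-d\geq2N/3>5$. By $(v)$ and by $(ix)$ applied to $V_1^\perp$,
$$
\max\{6,\ 2(2r-6)/3\}\leq N-d\leq r-1.
$$
Hence $r=7$, $N=8$ and $d=2$. The four planes $V_i$ have the same type, so $L=O_8^+(q)$. By $(x)$, $g$ has more than two distinct eigenvalues. Therefore $s\geq5$. Since $s$ divides $q^2-1$, we get $q\geq4$.

The restriction of $g$ to $V_1\perp V_2$ is a noncentral element of $\Omega(V_1\perp V_2)\cong\Omega_4^+(q)$. This group is a central product of two long root subgroups $\SL_2(q)$, and $g$ acts nontrivially on one of them, say $X$. By Lemma~\ref{GS}(1), there is $h\in X$ such that $\la g,g^h\ra$ induces all inner automorphisms of $X/Z(X)$. The derived subgroup of $\la g,g^h\ra$ lies in $X$ and covers $X/Z(X)$, so it equals $X$.

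Choose $\delta=\pm1$ so that $7$ divides $q^3-\delta$. The space $V_1\perp V_2$ lies in a nondegenerate $6$-subspace of type $\delta$. Under the isomorphism $\Omega_6^\delta(q)\cong\SL_4^\delta(q)/\la-1\ra$, long root subgroups $\SL_2(q)$ correspond to the natural subgroups $\SL_2^\delta(q)$. Hence $X$ lies in a subgroup $\SL_3^\delta(q)$ of $\Omega$. Let $y\in X$ have order $s$. By Lemma~\ref{GS}(1), the images of three conjugates of $y$ generate $L_3^\delta(q)$, whose order is divisible by $7$. Thus $\beta_7(y,L)\leq3$, and $\beta_7(x,L)\leq6=m$ by Lemma~\ref{double}. This contradicts $(i)$ and proves Theorem~\ref{t1}. \qed

\section{Proof of Proposition~\ref{p2}}

Since $9^2-1=80$ is not a $\pi$-number, $5\notin\pi$. The only nonabelian simple groups of order prime to $3$ are the Suzuki groups, and their orders are divisible by $5$. Hence all $\pi$-groups are solvable. In particular, Lemma~\ref{min}(3) applies to every central product of quasisimple groups.

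Suppose that the proposition is false, and take $G$, $L$ and $x$ as in Lemma~\ref{red} with $m=2$. Let $S$ be a Sylow $2$-subgroup of $G$.

\step{i}{The element $x$ is an involution, and every element of odd order inverted by $x$ generates a $\pi$-group. In particular, $x$ inverts no element of order $3$ or $5$.}

We have $|x|\neq3$ because $|x|\in\pi$, and $|x|<5$ by Lemma~\ref{guest}. If $y^x=y^{-1}$, then $y^2=xx^y$ lies in the $\pi$-group $\la x,x^y\ra$.

\step{ii}{The group $G$ is not generated by proper subgroups $H_i\geq S$ such that each $\Oo_\pi(H_i)$ has a normal Sylow $2$-subgroup.}

The argument is that of \cite[Lemma~2.2]{GS}. By Lemma~\ref{min}(2), the involutions in $x^G\cap H_i$ lie in $\Oo_\pi(H_i)$, and hence in $\Oo_2(H_i)\leq S$. Thus $x^G\cap H_i=x^G\cap S$, and every $H_i$ normalizes the nontrivial $2$-group $\la x^G\cap S\ra$. This group is not normal in~$G$.

\step{iii}{$L$ is not $L_2(q)$, and $L$ is not $L_3^\pm(q)$ with $q\geq4$.}

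Let $L=L_2(q)$, $q\geq4$. Every involution of $\PGL_2(q)$ inverts cyclic subgroups of orders $q-1$ and $q+1$. So if $x\in\PGL_2(q)$, then $q^2-1$ is a $\pi$-number by $(i)$. It is then prime to $3$, so $q=3^k$ with $k\geq2$, contrary to the hypothesis.

Otherwise $q=q_0^2$, and by Lemma~\ref{aut}(1) $x$ is conjugate to the canonical field involution $\varphi$. If $p=3$, then $\varphi$ inverts a root element with parameter $c\neq0$ such that $c^{q_0}=-c$. If $p\neq3$, then $3$ divides $q-1$. Let $w\in\PGL_2(p)$ be the involution interchanging the coordinates. A diagonal element of order $3$ is inverted by $\varphi$ or by $\varphi w$, and these two involutions are conjugate by Lemma~\ref{aut}(1). Both cases contradict $(i)$.

Let $L=L_3^\pm(q)$, $q\geq4$, where the unitary group is defined by the identity Gram matrix. Let $K\cong\SL_2(q)$ be the upper left block subgroup and $\tau$ the inverse-transpose map. By Lemma~\ref{aut} we may assume that $x$ is an involution of $K$ ($q$ even), the image of $\diag(1,-1,-1)$ ($q$ odd), $\tau$, or, in the linear case, $\varphi$ or $\tau\varphi$. Each of these normalizes $K$ without centralizing it, contrary to Lemma~\ref{min}(3).

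\step{iv}{$L$ is not alternating, sporadic, or ${}^2F_4(2)'$.}

Let $L=A_n$. Since $A_6\cong L_2(9)$, we may assume that $x\in S_n$. If $x$ interchanges $1,2$ and fixes $3$, it inverts $(1,2,3)$. If $x$ has no fixed points, we may take $x=(1,2)(3,4)(5,6)\cdots$, which inverts $(1,3,5)(2,6,4)$. This contradicts $(i)$.

In the other cases $G$ has two nonconjugate maximal subgroups $H_1,H_2$ of odd index, whose intersections with $L$ are shown in Table~\ref{tab}; see \cite{Atlas}. Replacing them by conjugates, we may assume that both contain $S$. As $3,5\notin\pi$ and $\Oo_\pi(H_i)$ is solvable, the table shows that $\Oo_\pi(H_i)$ is a $2$-group, or else $L=J_1$ and $\Oo_\pi(H_i)=2^3{:}7$. This contradicts $(ii)$.

\begin{table}
\caption{Two maximal subgroups of odd index in $G$}\label{tab}
\small
$$
\begin{array}{|l|l|l|}\hline
L&H_1\cap L&H_2\cap L\\ \hline\hline
M_{11}&M_{10}&2.S_4\\
M_{12}&2^{1+4}{:}S_3&4^2{:}D_{12}\\
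M_{22}&2^4{:}A_6&2^4{:}S_5\\
M_{23}&M_{22}&2^4{:}A_7\\
M_{24}&2^4{:}A_8&2^6{:}3.S_6\\
J_1&2\times A_5&2^3{:}7{:}3\\
J_2,\ J_3&2^{1+4}{:}A_5&2^{2+4}{:}(3\times S_3)\\
J_4&2^{11}{:}M_{24}&2^{1+12}.3.M_{22}{:}2\\
HS&4^3{:}L_3(2)&4.2^4{:}S_5\\
McL&U_4(3)&2.A_8\\
Suz&2^{1+6}.U_4(2)&2^{4+6}{:}3.A_6\\
Co_3&2.\Sp_6(2)&2^4.A_8\\
Co_2&2^{10}{:}M_{22}{:}2&2^{1+8}{:}\Sp_6(2)\\
Co_1&2^{11}{:}M_{24}&2^{1+8}.O_8^+(2)\\
He\ (G=L)&2^{1+6}.L_3(2)&2^6{:}3.S_6\\
He\ (G=L.2)&2^{1+6}.L_3(2)&2^{4+4}.(S_3\times S_3)\\
Ru&2^{3+8}{:}L_3(2)&2^{1+4+6}.S_5\\
O'N&4.L_3(4){:}2&4^3.L_3(2)\\
Fi_{22}&2^{10}{:}M_{22}&(2\times2^{1+8}){:}(U_4(2){:}2)\\
Fi_{23}&2.Fi_{22}&2^{11}.M_{23}\\
Fi_{24}'&2^{11}.M_{24}&2^{1+12}.3.U_4(3).2\\
HN&2^{1+8}.(A_5\times A_5).2&2^{3+2+6}.(3\times L_3(2))\\
Ly&2.A_{11}&3.McL{:}2\\
Th&2^5.L_5(2)&2^{1+8}.A_9\\
B&2^{1+22}.Co_2&2^{9+16}.\Sp_8(2)\\
M&2^{1+24}.Co_1&2^{10+16}.O_{10}^+(2)\\
{}^2F_4(2)'&2.[2^8].5.4&2^2.[2^8].S_3\\ \hline
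\end{array}
$$
\end{table}

\medskip
Thus $L$ is of Lie type. The groups $L_3(2)$, $\Sp_4(2)'$ and ${}^2G_2(3)'$ are excluded by $(iii)$, and we regard $G_2(2)'$ as $U_3(3)$. If $x$ normalizes a Borel subgroup $B$, it permutes the nodes of the diagram of the $BN$-pair of $L$. For an orbit $J$ of $\la x\ra$ on these nodes, let $P_J\geq B$ be the parabolic subgroup whose Levi factor has diagram $J$. Clearly $|J|\leq2$.

\step{v}{The characteristic $p$ is odd.}

Suppose that $p=2$. We may assume that $x\in S$, so $x$ normalizes the Borel subgroup $B=N_L(S\cap L)$.

If there are at least two orbits $J$, then the subgroups $H_J=O^{2'}(P_J)S$ are proper and generate $G$. The group $O^{2'}(P_J)/\Oo_2(P_J)$ is a central product of at most two factors, each a central quotient of $\SL_2(2^a)$, $\SU_3(2^a)$, $\Sz(2^a)$, $\SL_3(2^a)$ or $\Sp_4(2^a)$ for some $a\geq1$. Each of its minimal normal subgroups has order divisible by $3$ or $5$. So $\Oo_\pi(H_J)$ is a $2$-group, contrary to $(ii)$.

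Hence there is a single orbit. In view of $(iii)$, either $L=\Sz(q)$, or $L=\Sp_4(q)$ with $q>2$ and $x$ is a graph-field automorphism. In the first case all involutions of $\Aut(L)$ are inner and conjugate. Since $L$ contains $\Sz(2)\cong5{:}4$, the involution $x$ inverts an element of order $5$, contrary to $(i)$. In the second case we may take $x$ canonical. Then it normalizes $\Sp_4(2)'\cong A_6$ without centralizing it, contrary to Lemma~\ref{min}(3).

\step{vi}{The final contradiction.}

By $(iii)$ and Lemma~\ref{par}, $x$ normalizes a proper parabolic subgroup and does not centralize its unipotent radical. So $p\in\pi$ by Lemma~\ref{min}(3), and hence $p\geq7$. In particular, $O^{p'}(M)$ is a central product of quasisimple groups for every Levi subgroup $M$ of $L$ other than a torus.

Let $P$ be minimal among the $x$-invariant parabolic subgroups. The number of parabolic subgroups opposite to $P$ is $|\Oo_p(P)|$, which is odd. So $x$ normalizes one of them, say $P^-$. By Lemma~\ref{min}(3), $x$ centralizes $K=O^{p'}(P\cap P^-)$. For a Sylow $p$-subgroup $R$ of $K$, it therefore normalizes the Sylow $p$-subgroup $\Oo_p(P)R$ of $L$, and hence a Borel subgroup contained in $P$. By minimality, $P$ is a Borel subgroup~$B$.

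For each orbit $J$, the element $x$ normalizes $P_J$, the opposite parabolic subgroup $P_J^-\geq P^-$, and $K_J=O^{p'}(P_J\cap P_J^-)$. The subgroups $K_J$ generate $L$. If there are at least two orbits, they are proper, and Lemma~\ref{min}(3) shows that $x$ centralizes $L$, which is impossible. So there is a single orbit. Since $p\geq7$, this means that $L$ is $L_2(q)$, $U_3(q)$ or $L_3(q)$, contrary to $(iii)$. \qed

\section{Proofs of Theorems~\ref{t2} and~\ref{t3}}

Theorem~\ref{t1} and Proposition~\ref{p1} give
$$
\max\{2,r-1\}\leq\bs(\pi)\leq m(r).
$$
The two bounds coincide unless $r=3$. For $r=3$, Proposition~\ref{p1} gives $\bs(\pi)=3$ if $9^k-1$ is a $\pi$-number for some $k\geq2$, and Proposition~\ref{p2} gives $\bs(\pi)=2$ otherwise. This proves Theorem~\ref{t2}.

For Theorem~\ref{t3}, let $\pi$ consist of all primes other than $r$, and put $G=\la L,x\ra$. Since $r$ divides $|L|$, we have $\Oo_\pi(G)=1$. By Theorem~\ref{t1}, some $m(r)$ elements of $x^G=x^L$ generate a subgroup which is not a $\pi$-group. Its order is divisible by $r$. \qed

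\end{document}
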